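\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\def\cro{{\mbox{\sc cr}}}
\def\ocr{{\mbox{\sc ocr}}}
\DeclareMathOperator{\rk}{rank}

\title{A short proof of the edge bound for 1-odd-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $1$-odd-planar if it has a drawing in which the pairs of edges that cross an odd number of times are disjoint. Alm\'asi and T\'oth proved that such a graph on $n\ge 3$ vertices has at most $4n-8$ edges, just like a $1$-planar graph. We give a short proof, without discharging or an analysis of faces. We show that every $5$-edge-connected $1$-odd-planar graph is $1$-planar, and the bound follows at once by induction.
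\end{abstract}

\section{Introduction}

Graphs in this note are simple, while {\em multigraphs} may have parallel edges. A {\em drawing} represents vertices by distinct points of the plane and edges by simple curves whose interiors avoid the vertices. The interiors of two edges have finitely many common points, each of them is a proper crossing, and no three edges share a crossing. The cyclic orders of the edges around the vertices form the {\em rotation system} of the drawing. Two edges, adjacent or not, are an {\em odd pair} if they cross an odd number of times.

The {\em crossing number} $\cro(G)$ is the least number of crossings in a drawing of $G$. By the Crossing Lemma \cite{ACNS82}, \cite{L83}, a graph with $n$ vertices and $m\ge 4.5n$ edges has $\cro(G)\ge c\,m^3/n^2$, and the probabilistic proof of Chazelle, Sharir and Welzl \cite{AZ99} gives $c=1/60.75$.

Counting odd pairs instead of crossings leads to the {\em odd-crossing number} $\ocr(G)$ \cite{PT00}. We write $\ocr_*(G)$ if only drawings without adjacent odd pairs are admitted, and $\ocr_+(G)$ if adjacent edges may not cross at all. Karl and T\'oth \cite{KT23} raised the constant to $1/54$ for these two variants, and Alm\'asi and T\'oth improved it further.

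\begin{theorem}[\cite{AT26}]\label{thm:cr}
Every graph $G$ with $n$ vertices and $m\ge 5.25n$ edges satisfies $\ocr_+(G)\ge\ocr_*(G)\ge\frac{1}{41.4}\frac{m^3}{n^2}$.
\end{theorem}

For later work on the Crossing Lemma and its variants, see \cite{Hu26}, \cite{I26}.

Theorem \ref{thm:cr} comes from an extremal result on sparse graphs. A drawing is {\em $1$-plane} if no edge has more than one crossing, and {\em $1$-odd-plane} if no edge belongs to more than one odd pair. Graphs with such drawings are called {\em $1$-planar} and {\em $1$-odd-planar}, respectively. A $1$-planar graph on $n\ge3$ vertices has at most $4n-8$ edges, and for every $n\ge12$ there is one with exactly this many \cite{PT97}. For $1$-odd-planar graphs, Karl and T\'oth \cite{KT23} obtained the bound $5n-9$. The main result of Alm\'asi and T\'oth closes the gap.

\begin{theorem}[\cite{AT26}]\label{thm:main}
A $1$-odd-planar graph on $n\ge3$ vertices has at most $4n-8$ edges. For each $n\ge 12$, some $1$-odd-planar graph has exactly $4n-8$ edges.
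\end{theorem}

The proof in \cite{AT26}, the only one we know of, redraws a maximal subgraph without odd pairs as a plane graph. It examines the triangular faces in five cases and then discharges in two rounds. A separate recursive procedure handles the possibility that the subgraph is disconnected. We replace all of this by the following statement of Hanani--Tutte type, which appears to be new.

\begin{theorem}\label{thm:five}
Every $5$-edge-connected $1$-odd-planar graph is $1$-planar.
\end{theorem}

This is enough, because a cut of at most four edges allows induction in Theorem \ref{thm:main}.

The idea of the proof is familiar from $1$-plane drawings. There, if $e$ and $f$ cross, an endpoint of $e$ can be joined to an endpoint of $f$ by a new uncrossed edge that passes close to the crossing. We prove a parity version of this fact for $5$-edge-connected multigraphs. The new edges provide a spanning tree that takes part in no odd pair, and contracting this tree removes all superfluous crossings.

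Section \ref{sec:main} contains the proofs of Theorems \ref{thm:five} and \ref{thm:main}. In Section \ref{sec:cr} we recall how Theorem \ref{thm:cr} follows.

\section{On 1-odd-planar graphs}\label{sec:main}

An edge is {\em even} if it belongs to no odd pair. We use three standard local changes of a drawing.
\begin{itemize}
\item {\em Pulling} an edge $h$ over a vertex $v$ replaces a short inner piece of $h$ by a thin detour around $v$. This changes the crossing parity of $h$ with every other edge at $v$. All other parities, and the rotation system, stay the same.
\item {\em Switching} two edges that are consecutive around a vertex exchanges their order there and adds one crossing between them. They remain consecutive.
\item A self-crossing of an edge is removed by reconnecting the curve at that point. This affects neither the other crossings nor the rotation system, and we do it tacitly.
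\end{itemize}

We need two known lemmas, and we include their proofs. The first is the contraction argument of Pelsmajer, Schaefer and \v Stefankovi\v c \cite{PSS07}, in the form used by Karl and T\'oth \cite{KT23}.

\begin{lemma}\label{lem:tree}
Suppose that a drawn multigraph has a spanning tree $T$ of even edges. Then it can be redrawn, with the same rotation system, so that the two edges of each odd pair cross exactly once and there are no other crossings.
\end{lemma}

\begin{proof}
We work on the sphere and contract the edges of $T$ one by one. To contract $uv$, move $v$ along it to $u$, extending the other edges at $v$ side by side along $uv$. Since $uv$ is even, each extension crosses each edge an even number of times, so the odd pairs do not change. We end with a single vertex and some loops.

Inside a small disc around this vertex, undo the contractions without creating crossings. This restores $T$ and the original rotation system. The complement of the small disc is again a disc, and each edge outside $T$ traverses it in one arc. Two of these arcs cross an odd number of times if and only if their ends alternate on the boundary. Identify this disc with a round one and replace the arcs by straight chords, perturbed to avoid triple crossings.
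\end{proof}

The second lemma is a special case of Rado's theorem on independent transversals \cite{R42}, with the usual deletion proof.

\begin{lemma}\label{lem:rado}
Let $X$ be a finite family of vectors in which some disjoint pairs are marked. Suppose that for every $j\ge0$, deleting any $j$ marked pairs leaves a family of rank at least $d-j$. Then we can delete one member of each marked pair so that the rank remains at least $d$.
\end{lemma}

\begin{proof}
Let $\{x,y\}$ be a marked pair. By induction on the number of pairs, it suffices to show that $X-x$ or $X-y$, with the other pairs marked, satisfies the hypothesis. If both fail, then there are sets $I$ and $J$ of other pairs such that
$$A=X-x-\textstyle\bigcup I \quad\mbox{and}\quad B=X-y-\bigcup J$$
have ranks at most $d-|I|-1$ and $d-|J|-1$, respectively. We get $A\cup B$ from $X$ by deleting $|I\cap J|$ pairs, and $A\cap B$ by deleting $|I\cup J|+1$ pairs. Hence
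$$\rk A+\rk B\ \ge\ \rk(A\cup B)+\rk(A\cap B)\ \ge\ 2d-|I|-|J|-1,$$
a contradiction.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:add}
Let $\{e,f\}$ be an odd pair in a $1$-odd-plane drawing of a $5$-edge-connected multigraph $G$. Let $a$ be an endpoint of $e$, and let $c\ne a$ be an endpoint of $f$. Then a new even edge joining $a$ and $c$ can be added to the drawing.
\end{lemma}

\begin{proof}
Draw any new edge $h$ from $a$ to $c$ that is consecutive with $e$ at $a$ and with $f$ at $c$. The multigraph $G'=G-e-f$ is connected. Call a cycle of $G'$ {\em bad} if $h$ crosses it an odd number of times.

For any spanning tree $T$ of $G'$, we can make $h$ cross $e$, $f$ and each edge of $T$ an even number of times. Indeed, visit the vertices of $T$ from a root outwards, and pull $h$ over a vertex whenever $h$ forms an odd pair with the edge to its parent. Then, if needed, switch $h$ with $e$ at $a$ and with $f$ at $c$. We call this {\em fitting $h$ to $T$}. It keeps $h$ consecutive with $e$ and $f$. It also preserves the set of bad cycles, since a cycle has zero or two edges at each vertex.

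If there is no bad cycle, fit $h$ to any spanning tree $T$ of $G'$. Each edge of $G'$ outside $T$ closes a cycle with $T$, so it also crosses $h$ an even number of times, and we are done. Suppose therefore that a bad cycle exists.

{\bf First, we find a connected spanning subgraph $H$ of $G'$ that contains a bad cycle but no odd pair.}

Let $n$ be the number of vertices. To each edge $g=uv$ of $G'$ assign the vector
$$(\mathbf 1_u+\mathbf 1_v,\ \varepsilon_g)\in\mathbb F_2^{\,n}\times\mathbb F_2,$$
where $\varepsilon_g$ is the parity of the number of crossings between $g$ and $h$. The vectors of a forest are independent. The vectors of a cycle sum to $(\mathbf 0,1)$ if it is bad, and to zero otherwise. So a spanning subgraph with $r$ components has rank $n-r+1$ if it contains a bad cycle, and rank $n-r$ if it does not. In particular, its rank is at least $n$ exactly when it is connected and contains a bad cycle. This is the case for $G'$.

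Now delete $j\ge1$ odd pairs from $G'$, and let $r$ be the number of components of what remains. Altogether, $2j+2$ edges of $G$ are missing. If $r\ge2$, then at least five of them leave each component, so
$$5r\le 2(2j+2)<5(j+1).$$
Thus $r\le j$ in every case, and the rank is at least $n-j$. Lemma \ref{lem:rado}, with $d=n$ and the odd pairs of $G'$ marked, gives the required subgraph $H$.

{\bf Next, we show that such a subgraph cannot exist.}

Let $C$ be a bad cycle in $H$, and fit $h$ to a spanning tree $T$ of $H$. The edges $e$ and $f$ form no odd pair with an edge of $H$. So all edges of $T$ are even in $H+e+f+h$, and we can redraw this multigraph by Lemma \ref{lem:tree}. Now $C$ is a simple closed curve. It is crossed by neither $e$ nor $f$, and it is crossed by $h$ an odd number of times.

Since $e$ and $f$ cross each other, their interiors lie on the same side of $C$. The edge $h$ starts next to $e$ and ends next to $f$, so its first and last pieces lie on that side too. Hence $h$ crosses $C$ an even number of times, a contradiction.
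\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Take a $1$-odd-plane drawing of the graph. Let $e=ab$ be an edge that forms an odd pair with an edge $f$. As the graph is simple, $f$ has an endpoint $c\notin\{a,b\}$. Use Lemma \ref{lem:add} twice to add even edges $ac$ and $bc$, and repeat this for every such $e$. The lemma remains applicable, since adding an even edge preserves the odd pairs and $5$-edge-connectivity.

In the end, the endpoints of every edge are joined by a path of even edges, so there is a spanning tree of even edges. Lemma \ref{lem:tree} gives a $1$-plane drawing, from which we delete the added edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $1$-planar graphs with $4n-8$ edges \cite{PT97} are $1$-odd-planar, which proves the second statement. For the first, let $G$ be $1$-odd-planar with $n$ vertices and $m$ edges. We use induction on $n$. For $n=3,4$ we have $\binom n2\le4n-8$, so let $n\ge5$.

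If $G$ is not $5$-edge-connected, split its vertices into parts of sizes $n_1\ge n_2\ge1$ with at most four edges between them. Since $n_1\ge3$, the first part spans at most $4n_1-8$ edges. The second spans at most $4n_2-4$ edges, trivially if $n_2\le2$ and by induction otherwise. Thus
$$m\le(4n_1-8)+(4n_2-4)+4=4n-8.$$

If $G$ is $5$-edge-connected, then it is $1$-planar by Theorem \ref{thm:five}, and the classical bound applies. For completeness, here is its standard proof (cf.\ \cite{CH13}). Take a $1$-plane drawing with the least number $x$ of crossings. Adjacent edges do not cross, since otherwise we could exchange their initial pieces. So the halves of the crossed edges form a simple bipartite plane graph between the $n$ vertices and the $x$ crossings. This gives $4x\le2(n+x)-4$, that is, $x\le n-2$. Deleting one edge at each crossing leaves a plane graph, so $m\le 3n-6+x\le4n-8$.
\end{proof}

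\section{Proof of Theorem \ref{thm:cr}}\label{sec:cr}

This deduction is the one in \cite{KT23} and \cite{AT26}.

\begin{proof}
Consider any drawing of a graph with $n$ vertices and $m$ edges. As long as more than $4n$ edges remain, Theorem \ref{thm:main} lets us delete an edge that is in at least two odd pairs. As long as more than $3n$ edges remain, we can delete an edge that is in an odd pair, because a graph drawn without odd pairs is planar (apply Lemma \ref{lem:tree} to each component). So the drawing has at least
$$\max(m-4n,0)+\max(m-3n,0)\ge 2m-7n$$
odd pairs.

Now let $m\ge5.25n$, and take a drawing of $G$ with $\ocr_*(G)$ odd pairs, none of them adjacent. Keep each vertex independently with probability $p=5.25n/m$. An edge survives with probability $p^2$, and an odd pair with probability $p^4$. Applying the bound above to the induced drawing and taking expectations, we get $p^4\,\ocr_*(G)\ge 2p^2m-7pn$. Therefore
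$$\ocr_+(G)\ge\ocr_*(G)\ge\frac{3.5}{5.25^3}\,\frac{m^3}{n^2}=\frac1{41.34375}\,\frac{m^3}{n^2}\ge\frac1{41.4}\,\frac{m^3}{n^2}.\qedhere$$
\end{proof}

\bigskip

\noindent{\bf Remarks.}

1. The vectors in Lemma \ref{lem:add} represent the even-cycle matroid of a signed graph, also called its lift matroid \cite{Z91}. Without the last coordinate, Lemma \ref{lem:rado} becomes the criterion for a rainbow spanning tree (see \cite{S06}), with the odd pairs as color classes. The exchange argument behind the procedure {\sc Cut} in \cite{AT26} is related to that criterion.

2. Some connectivity assumption is needed in Theorem \ref{thm:five}. Take a graph $G_0$ with $k=\ocr(G_0)<\cro(G_0)$ \cite{PSS08}, drawn with $k$ odd pairs. Replace each edge that is in $d\ge1$ odd pairs by a path of $d$ edges; these paths have $2k$ edges in total. Replace each even edge by a bundle of $N$ paths of length two. Draw all paths along the original edges, with their inner vertices close to one end. Pulling edges over inner vertices moves odd pairs along the paths, so we can make the odd pairs disjoint. The new graph is thus $1$-odd-planar.

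Suppose that it has a $1$-plane drawing, which we may take to have no adjacent crossings. Keep one random path from each bundle. The expected number of surviving crossings that involve a bundle edge is at most $(2k+|E(G_0)|)/N$. For large $N$, some choice leaves no such crossing. This gives a drawing of $G_0$ with at most $k$ crossings, which is impossible.

\begin{problem}
Is every $4$-edge-connected $1$-odd-planar graph $1$-planar?
\end{problem}

\end{document}
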